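\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{theorem}

\numberwithin{equation}{section}
\theoremstyle{change}
\theorembodyfont{\rmfamily}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}
\newtheorem{note}[equation]{Note}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E\,}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}[2]{\mathbb E\bigl(\,#1\,\big|\,#2\,\bigr)}
\newcommand{\rhoKR}{\rho_{\mathrm{KR}}}
\newcommand{\sif}{$\sigma$-field}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Scaling limit of Fourier-Walsh coefficients\\(a proof by resampling)}
\author{Claude}
\date{Autonomous unpublished manuscript}
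\maketitle

\begin{abstract}
Tsirelson's theorem on convergence of Fourier-Walsh spectra is given a
short proof. All four of its assertions come from weak continuity of
one integral against a product measure.
\end{abstract}

\section*{Introduction}

A function $\phi$ of independent random signs $\tau_1,\dots,\tau_n$,
normalized by $\E|\phi|^2=1$, determines a random subset $S$ of
$\{1,\dots,n\}$, its spectral set:
\[
\phi=\sum_I\hat\phi(I)\prod_{i\in I}\tau_i\,,\qquad
\Prob(S=I)=|\hat\phi(I)|^2\,.
\]
Tsirelson \cite[Th.~4.2]{frame} showed, for a wide class of models
driven by independent steps, that if the model has a scaling limit,
then so has the spectral set. The limit is the spectral set of the
limiting noise, and it almost surely misses any given instant.

His proof has two separate analytic parts. Convergence is obtained by
coupling all the models through Skorokhod representations and passing
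to the limit in conditional expectations. A given instant is excluded
by proving continuity of the \sif s of the noise and using martingale
convergence.

Here both parts are replaced by one observation. The probability that
the spectral set lies in $E$ is the mean product of two copies of the
observable, the second one being resampled outside $E$. For
$E=[s,t]\subset[0,1]$ it equals
\[
\int\psi(fgh)\,\psi(f'gh')\;
\mu_s(df)\,\mu_s(df')\,\mu_{t-s}(dg)\,\mu_{1-t}(dh)\,\mu_{1-t}(dh')\,,
\]
where $\psi$ is the observable and $\mu_u$ is the law of the
composition of the steps made during time $u$. The integrand involves
neither the mesh nor the endpoints. Refining the mesh and moving the
endpoints are therefore the same problem, and the continuous mapping
theorem solves it.

The resampling identity is well known; see Sobol' \cite{So} and, for
spectral sets of flows, Warren and Watanabe \cite[Lemma 2.2]{WW}. The
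contribution of the present work is this double use of it. Section 1
recalls the setting of \cite{frame}. The proof consists of Lemma
\ref{key} and the half page that follows Theorem \ref{main}.

\section{Undergroups, independence, spectrum}

\begin{Def}\label{under}
An \emph{undergroup} is a metric space $(G,\rho)$, $\rho\le1$, with a
partially defined product such that

(a) some $e\in G$ satisfies $ef=f=fe$ for all $f$;

(b) if $fg$ and $gh$ exist, then $(fg)h$ and $f(gh)$ exist and
coincide;

(c) the product is continuous on its domain;

(d) $\rho(f,fg)\le\rho(e,g)$ and $\rho(g,fg)\le\rho(e,f)$ whenever $fg$
exists.
\end{Def}

Call a word $(f_1,\dots,f_k)$ \emph{admissible} if all $f_jf_{j+1}$
exist. By (b), it stays admissible when two neighbors are replaced by
their product. Thus $f_1\cdots f_k$ is defined on admissible words,
needs no brackets, and is continuous there by (c).

Measures on $G$ are Borel probability measures carried by
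$\sigma$-compact sets.\footnote{%
For such measures and their finite products, every set of full measure
contains a $\sigma$-compact set of full measure. Continuous maps
preserve $\sigma$-compactness. Hence products that exist almost
everywhere are measurable, and their laws are again measures in this
sense. The domain of the product need not be Borel.}
Their weak convergence is metrized by
$\rhoKR(\mu,\nu)=\sup|\int\phi\,d\mu-\int\phi\,d\nu|$, where $\phi$
runs over $1$-Lipschitz functions \cite[Th.~11.3.3]{Du}. The
convolution $\mu*\nu$ is the law of $fg$ under $\mu\otimes\nu$,
provided that $fg$ exists almost everywhere.

\medskip
\emph{Continuous time.} Fix a \emph{convolution semigroup}
$(\mu_t)_{t\ge0}$: all $\mu_s*\mu_t$ exist and equal $\mu_{s+t}$, and
$\mu_t\to\mu_0=\delta_e$ as $t\to0$. The map $t\mapsto\mu_t$ is
continuous, since \ref{under}(d) gives, for $s\le t$,
\begin{equation}\label{cont}
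\rhoKR(\mu_s,\mu_t)\le\int\rho(e,g)\,\mu_{t-s}(dg)
\le\rhoKR(\mu_{t-s},\delta_e)\,.
\end{equation}
The corresponding \emph{independent process} consists of random
variables $X_{s,t}\sim\mu_{t-s}$, $0\le s\le t\le1$, that are
independent over non-overlapping intervals and satisfy
$X_{r,s}X_{s,t}=X_{r,t}$ almost surely.\footnote{%
It exists by Kolmogorov's extension theorem. For a finite set of
instants, multiply independent variables attached to consecutive
intervals. These laws are consistent because $\mu_s*\mu_t=\mu_{s+t}$,
and each coordinate lives on a $\sigma$-compact, hence standard Borel,
space.}
Let $\F_{s,t}$ be generated by the null sets and all $X_{u,v}$ with
$s\le u\le v\le t$. These \sif s are also independent over
non-overlapping intervals, $\F_{r,s}\vee\F_{s,t}=\F_{r,t}$, and
$\F_{t,t}$ is trivial.

An \emph{elementary set} $E\subset[0,1]$ is a finite union of intervals
of any kind, single points included. The \sif s of these intervals
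generate $\F_E$. By the last two properties, $\F_E$ does not change
when finitely many points are added to $E$ or removed from it.

\medskip
\emph{Discrete time.} For each $n$ fix a measure $\mu^{(n)}$ such that
$\mu^{(n)}*\mu^{(n)}$ exists. Attach independent variables of law
$\mu^{(n)}$ to the \emph{$n$-cells}
$[(i-1)2^{-n},i2^{-n}]\subset[0,1]$. Almost surely they form an
admissible word. Products of consecutive letters give variables
$X^{(n)}_{s,t}$ for $s\le t$ in $2^{-n}\Z\cap[0,1]$, with
$X^{(n)}_{t,t}=e$. Denote their laws by $\mu^{(n)}_{t-s}$, and define
$\F^{(n)}_E$ as before, for unions $E$ of $n$-cells. The scaling
hypothesis is
\begin{equation}\label{scal}
\mu^{(n)}_t\to\mu_t\quad(n\to\infty)\qquad
\text{for every binary-rational }t\in[0,1]\,.
\end{equation}

\medskip
\emph{Spectrum.} Fix a bounded measurable $\psi:G\to\R$, continuous
$\mu_1$-almost everywhere, with $\int\psi^2\,d\mu_1=1$. Put
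\[
q(E)=\E\bigl|\cE{\psi(X_{0,1})}{\F_E}\bigr|^2,\qquad
q_n(E)=\E\bigl|\cE{\psi(X^{(n)}_{0,1})}{\F^{(n)}_E}\bigr|^2,
\]
and $c_n=q_n([0,1])$. Lemma \ref{key}(a) will give $c_n\to1$, so we
ignore the finitely many $n$ with $c_n=0$. The \emph{spectral set}
$S_n$ is the random union of $n$-cells whose law is given by
\begin{equation}\label{spec}
\Prob(S_n\subset E)=q_n(E)/c_n
\qquad\text{for all unions $E$ of $n$-cells.}
\end{equation}
For two equiprobable steps, this is the set of the Introduction drawn
on $[0,1]$.\footnote{%
In general the law exists by Hoeffding's decomposition. Let $P_i$
average over the $i$-th step. The projections
$Q_I=\prod_{i\in I}(1-P_i)\prod_{i\notin I}P_i$ are mutually
orthogonal, and $\sum_{I\subset J}Q_I=\prod_{i\notin J}P_i$. The union
of the cells $i\in I$ gets probability
$\|Q_I\psi(X^{(n)}_{0,1})\|^2/c_n$.}

\section{Two copies instead of conditioning}

We use three textbook facts on weak convergence $\pi_i\to\pi$ of
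probability measures on separable metric spaces
\cite[Ths.~2.1, 2.7, 2.8]{Bi}.

\smallskip
(W1) It is equivalent to $\pi(U)\le\liminf\pi_i(U)$ for all open $U$,
and also to $\pi(C)\ge\limsup\pi_i(C)$ for all closed $C$.

(W2) It implies $\int H\,d\pi_i\to\int H\,d\pi$ for every bounded Borel
$H$ that is continuous $\pi$-almost everywhere.

(W3) It is preserved under finite products of measures.

\begin{lemma}\label{key}
Let $k$ be odd, $0=t_0\le t_1\le\dots\le t_k=1$, and
\[
E=[t_1,t_2]\cup[t_3,t_4]\cup\dots\cup[t_{k-2},t_{k-1}]\,.
\]

(a) If all $t_j$ are binary-rational, then $q_n(E)\to q(E)$.

(b) $q(E)$ is a continuous function of $(t_1,\dots,t_{k-1})$.
\end{lemma}

\textsc{Proof.}
In the product $X_{0,1}=X_{t_0,t_1}\cdots X_{t_{k-1},t_k}$, the
even-numbered factors are $\F_E$-measurable, and the odd-numbered ones
are jointly independent of $\F_E$. Conditioning on $\F_E$ therefore
means integrating out the odd factors. Writing the square of that
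integral as a double integral, we get $q(E)=\int H\,d\pi$, where
\begin{gather*}
H(f,f')=\psi(f_1f_2f_3\cdots f_{k-1}f_k)\,
        \psi(f'_1f_2f'_3\cdots f_{k-1}f'_k)\,,\\
\pi=\bigl(\mu_{t_1-t_0}\otimes\dots\otimes\mu_{t_k-t_{k-1}}\bigr)^{\otimes2}.
\end{gather*}
The same formula, with $\mu^{(n)}_t$ in place of $\mu_t$, gives
$q_n(E)$ once all $t_j$ lie in $2^{-n}\Z$.

The bounded function $H$ is defined on the set $D$ where both words are
admissible, and $D$ carries each of these product measures. Under $\pi$
both arguments of $\psi$ have law $\mu_1$, so both are almost surely
continuity points of $\psi$. Hence $H$, as a function on $D$, is
continuous $\pi$-almost everywhere.

Now let $n\to\infty$ in case (a), or take a sequence of partitions
converging to $(t_j)$ in case (b). By (W3) and \eqref{scal} or
\eqref{cont}, respectively, the product measures form a sequence
$\pi_i\to\pi$. Choose a $\sigma$-compact $D_0\subset D$ carrying $\pi$
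and all $\pi_i$. By (W1), $\pi_i\to\pi$ also on the space $D_0$, and
(W2) gives $\int H\,d\pi_i\to\int H\,d\pi$.\footnote{%
If $\psi$ is measurable only for the completed measures, choose $D_0$
so that $H$ is Borel on it.}\qed

\section{Scaling limit}

Let $\cC$ be the compact space of all closed sets $K\subset[0,1]$ with
the Hausdorff metric
\begin{equation}\label{haus}
\rho_{\mathrm H}(K,L)=\sup_{t\in[0,1]}|d(t,K)-d(t,L)|\,.
\end{equation}
Here $d(t,K)$ is the distance from $t$ to $K$, and $d(t,\emptyset)=2$,
so that $\emptyset$ is an isolated point. The event $\{K:K\subset E\}$
is closed if $E$ is closed, and open if $E$ is open in $[0,1]$. It is
Borel for every elementary $E$, since $E$ is a countable intersection
of open sets.

\begin{theorem}\label{main}
(Tsirelson \cite[Th.~4.2]{frame}.) Under the assumptions of Sect.~1,

(a) $S_n$ converges in distribution in $\cC$ to a random closed set
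$S$;

(b) the Lebesgue measure of $S$ is almost surely zero;

(c) $\Prob(t\in S)=0$ for each $t\in[0,1]$;

(d) $\Prob(S\subset E)=\E|\cE{\psi(X_{0,1})}{\F_E}|^2$ for each
elementary set $E$.
\end{theorem}

\textsc{Proof.}
(a,d): The probability measures on $\cC$ form a compact metrizable
space. So it is enough to show that every subsequential limit $S$
satisfies (d), and that (d) determines the law of $S$.

Given $E$, let $A_m$ be the union of the $m$-cells contained in $E$,
and $B_m$ the union of those meeting the closure $\overline E$. Then
$A_m\subset E\subset B_m^\circ$, the interior being taken in $[0,1]$.
By Lemma \ref{key}(a), \eqref{spec} and (W1),
\begin{equation}\label{squeeze}
\begin{split}
q(A_m)&=\lim_n\Prob(S_n\subset A_m)\le\Prob(S\subset A_m)
        \le\Prob(S\subset E)\\
      &\le\Prob(S\subset B_m^\circ)\le\lim_n\Prob(S_n\subset B_m)=q(B_m)\,.
\end{split}
\end{equation}
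For large $m$, the components of $A_m$ are the nondegenerate components
of $E$ with endpoints moved by at most $2^{-m}$. The components of
$B_m$ arise in the same way from all the components of $\overline E$.
Since $q$ ignores finite sets, Lemma \ref{key}(b) shows that both ends
of \eqref{squeeze} tend to $q(E)$. This is (d).

The events $\{K\subset E\}$ are closed under finite intersections. They
include the events
$\{d(t,K)\ge r\}=\{K\subset[0,1]\setminus(t-r,t+r)\}$, $0<r\le2$. As
rational $t$ suffice in \eqref{haus}, the \sif\ they generate contains
all balls, hence all Borel sets of $\cC$. Thus (d) determines the law.

(c): Take $E=[0,1]\setminus\{t\}$ in (d); then
$\Prob(t\notin S)=q(E)=q([0,1])=1$.

(b): By Fubini's theorem, the mean Lebesgue measure of $S$ is
$\int_0^1\Prob(t\in S)\,dt=0$.\qed

\begin{note}
The scheme of compactness followed by uniqueness is retained from
\cite{frame}. Approximation from inside and outside, as in
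\eqref{squeeze}, is a standard device for random closed sets; compare
\cite{No}. It is not written out in \cite{frame}, but some such step is
needed there too, because $\lim\Prob(S_n\subset E)$ may differ from
$\Prob(S\subset E)$ for general random sets. An example is
$S_n=[\frac12,\frac12+2^{-n}]$, $E=[0,\frac12]$.
\end{note}

\begin{note}
For an arbitrary noise, the spectral measure and properties (b,c) are
obtained in \cite[Sect.~2]{unitary} from a commutative von Neumann
algebra and continuity of the \sif s. Scaling limits of spectral
measures are treated again, in a different and more abstract framework,
in \cite[Sects.~2, 3]{flour}; for planar percolation see
\cite[Sect.~10]{GPS}. None of these results is used above.
\end{note}

\begin{note}
Theorem \ref{main} remains true without Condition \ref{under}(d), which
served only to make $t\mapsto\mu_t$ continuous. Indeed, the last
paragraph of the proof of Lemma \ref{key}, applied to $\phi(fg)$ with
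$\phi$ bounded and continuous, shows that convolution is continuous
where it exists. So $\mu_{t+\eps}=\mu_t*\mu_\eps\to\mu_t$ as
$\eps\downarrow0$. A right-continuous map of $[0,\infty)$ into a metric
space has at most countably many discontinuities. Given $t>0$, choose a
continuity point $s\in(0,t)$; then
$\mu_{t-\eps}=\mu_{s-\eps}*\mu_{t-s}\to\mu_t$. The idea of removing
countably many exceptions by a time shift is borrowed from
\cite[Lemma 2.1]{unitary}.
\end{note}

\end{document}
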